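\documentclass[twocolumn,pra,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Exponential scaling with classical correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice of $N$ coupled lasers can estimate a weak driving field with a Fisher information proportional to $N^2$, even though its steady state is classical. We show that classical states allow a much faster growth. If the field acts as a torque on the laser phases and neighboring lasers are locked in a $2{:}1$ ratio, a chain reaches a Fisher information of order $4^N$ with $O(N)$ photons per site, and any power of $N$ with $O(\log N)$ photons per site. In three dimensions we obtain at least $\exp(N^{1/4}/5)$ with a fixed number of photons per site. All couplings have short range and every site is noisy. The relaxation time is necessarily long, but it can be used optimally: homodyne detection of a single laser comes arbitrarily close to the quantum limit set by photon loss.
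\end{abstract}

\maketitle

\section{Introduction}
Many-body sensors that are read out in their steady state need no state preparation, and noise is part of their normal operation. Their precision is measured by the quantum Fisher information (QFI) $F_Q$, which is proportional to $N$ for $N$ independent probes. The growth $F_Q\propto N^2$, known as Heisenberg scaling, is usually obtained from entanglement. Fern\'andez-Lorenzo, Dunningham and Porras showed that classical states can also achieve it \cite{FDP}. They mapped a lattice of dissipatively coupled single-qubit lasers \cite{FP} onto the XY model and found $F_Q\propto n_0N^2$ for the amplitude and phase of a weak driving field, where $n_0$ is the number of photons per site. This requires $n_0\gg N$ in a chain, and holds at fixed $n_0$ in three dimensions. Abiuso \textit{et al.} later proved that no Gibbs state does better. For a locally encoded parameter, $F_Q\lesssim\beta^2N^2$ whatever the interactions, and classical correlations attain this bound \cite{Abiuso}. Quadratic bounds also hold for time-averaged states \cite{Puig}.

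Faster growth is known in other settings. Boundary-driven spin chains can have a superextensive QFI for their coupling constants \cite{Marzolino}. Ground states of models with long-range couplings have an exponential QFI at first-order transitions \cite{Sarkar}. Non-Hermitian amplifier chains offer exponential gains \cite{McDonald}, although these can be paid for in energy \cite{Yokomizo}, and photon loss removes the exponential enhancement of the Rabi-Hubbard model \cite{Wang}. Two earlier ideas are especially close to ours. Owen and Horowitz found a classical Markov network with exponential sensitivity, whose transitions are conditioned on many sites at once and require a hierarchy of rates \cite{Owen}. Rosenband and Leibrandt proposed to count the phase wraps of an atomic clock with ensembles evolving at successively divided frequencies, whose measurement records are combined externally \cite{Rosenband} (see also \cite{Borregaard}). The exponential range of a collection of phases is also familiar from neural codes \cite{Fiete}. We know of no earlier sensor whose steady-state QFI grows faster than any power of $N$ with short-range couplings, noise on every site, polynomial energy and no entanglement.

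Here we construct such a sensor. (i) We introduce a laser lattice that works as a gear train, with the driving field as the applied torque. (ii) For a chain we prove upper and lower bounds on the QFI that agree up to a constant. They give $F_Q\asymp4^N$ for $n_0=O(N)$, and an arbitrary power of $N$ for $n_0=O(\log N)$. (iii) When time is counted as a resource, the chain can approach the ultimate quantum limit, including its prefactor. (iv) In three dimensions the QFI grows as a stretched exponential with all local parameters fixed. The lasers are described by the same semi-classical phase reduction as in Ref.~\cite{FDP}, and no further approximation is made. We also give a master equation for quantum rotors in which this reduction is exact.

\section{Lattice of frequency-dividing lasers}
Each of the $N$ sites contains two bosonic modes. The first, $c_j$, is a passive antenna with loss rate $\kappa$ that receives the resonant field $\epsilon=|\epsilon|e^{i\phi}$. The second, $a_j$, is an undriven single-qubit laser \cite{FDP,FP} with Liouvillian $\mathcal L^{\rm las}_j$ and linear gain $A$, operated above threshold with $n_0\gg1$ photons. We write dissipators as
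\begin{equation}
\mathcal L_{\{O,\Gamma\}}(\rho)=\Gamma(2O\rho O^\dag-O^\dag O\rho-\rho O^\dag O).
\end{equation}

The antenna acts on its laser through the one-way coupling \cite{Wiseman,Metelmann}
\begin{equation}\label{cascade}
\mathcal C_{\{O,V\}}(\rho)=(\mathcal L_{\{O,1\}}+\mathcal L_{\{V,1\}})(\rho)-2i[V,O\rho+\rho O^\dag],
\end{equation}
where $V$ is Hermitian and acts on a different mode from $O$. This is a Lindblad generator, with jump operator $O-iV$ and Hamiltonian $O^\dag V+VO$. It also describes homodyne detection of $O$ with the current fed back through $V$. We denote by $\mathcal C_j$ the choice
\begin{equation}
O=-i\sqrt\kappa\,e^{-i\phi_0}c_j,\qquad V=\sqrt{D_a}\,a_j^\dag a_j ,
\end{equation}
so that one quadrature of the antenna shifts the frequency of the laser.

Neighboring lasers are coupled by the jump operators
\begin{equation}\label{jump}
O_j=a_j-\sqrt{n_0}\,(a_{j+1}/\sqrt{n_0})^{m_j},\qquad m_j\in\{1,2\}.
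\end{equation}
For $m_j=1$ this is the ferromagnetic coupling of Ref.~\cite{FDP}. For $m_j=2$ it locks the phase of laser $j$ to twice the phase of laser $j+1$. We put $a_{N+1}\equiv\sqrt{n_0}$, so the last laser is locked to an injected reference. In the rotating frame the master equation is
\begin{multline}\label{master}
\dot\rho=\sum_{j=1}^N\Big(-i[\epsilon^*c_j+\epsilon c_j^\dag,\rho]+\mathcal L_{\{c_j,\kappa\}}(\rho)+\mathcal C_j(\rho)\\
+\mathcal L_j^{\rm las}(\rho)+\mathcal L_{\{O_j,J_j\}}(\rho)\Big),
\end{multline}
with $J_j=J$ for $j<N$ and $J_N\le J$. As in Ref.~\cite{FDP}, the field enters through a linear Hamiltonian on $N$ lossy modes.

We take $m_j=1$ for $j<M$ and $m_j=2$ for $M\le j<N$. The chain then consists of $M$ lasers that turn together, followed by $k=N-M$ frequency dividers.

\section{Semi-classical limit}
The antennas relax to the coherent state $|\gamma\rangle$ with $\gamma=-i\epsilon/2\kappa$. When $J$ is small compared with $A$ and with the amplitude relaxation rate, the laser amplitudes stay at $\sqrt{n_0}$. The state of the modes is then
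\begin{equation}\label{state}
\rho=|\gamma\rangle\langle\gamma|^{\otimes N}\otimes\int d\theta\,P(\theta)\bigotimes_j|\alpha_j\rangle\langle\alpha_j|,
\end{equation}
with $\alpha_j=\sqrt{n_0}e^{i\theta_j}$. The phase distribution obeys (see App.~\ref{appFP})
\begin{equation}\label{FP}
\partial_tP=\sum_j\partial_j\big[D(\partial_jP+P\,\partial_jU)-\omega P\big],
\end{equation}
where $\partial_j=\partial/\partial\theta_j$ and
\begin{equation}\label{U}
U=-\sum_jK_j\cos\psi_j,\qquad \psi_j=\theta_j-m_j\theta_{j+1},
\end{equation}
with $\theta_{N+1}\equiv0$. The coefficients are $K_j=J_j/D$ and
\begin{equation}\label{coeff}
D=\frac{A}{2n_0}+D_a,\qquad \omega=2x\sqrt{\frac{\eta D}{\kappa}}.
\end{equation}
Here $x=|\epsilon|\cos(\phi-\phi_0)$ is the measured quadrature of the field, and $\eta=D_a/D<1$ is the fraction of the phase noise that comes from the antenna. We keep $\eta$, $\kappa$, $A$ and $J$ fixed as $N$ grows. The stiffness of the internal bonds,
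\begin{equation}
K=J/D=2(1-\eta)n_0J/A,
\end{equation}
is then a fixed multiple of $n_0$. We write $h=K_N\le K$ for the stiffness of the lock to the reference.

Equation \eqref{FP} is a nondegenerate diffusion on a torus, so it has a unique steady state, which is smooth and positive. Hence \eqref{state} is a mixture of products of coherent states for every $\epsilon$. At $x=0$ the steady state is $P_0\propto e^{-U}$, the Gibbs distribution of a generalized XY model.

The difference from Ref.~\cite{FDP} lies in the signal. A field applied directly to the lasers adds $(2\sqrt{n_0}|\epsilon|/A)\sum_j\sin(\theta_j-\phi)$ to $U$. The Fisher information of $P$ is then the variance of a bounded sum, and cannot exceed $4n_0N^2/A^2$ for any choice of $U$. This is the thermal bound of Ref.~\cite{Abiuso}. The constant drift $\omega$ in Eq.~\eqref{FP}, however, is not the gradient of a periodic function. It does work in every turn of a phase, and the thermal bound does not apply to it.

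\section{Quantum Fisher information and exponential scaling}
We evaluate the QFI for $x$ at $x=0$. With $\phi_0=\phi$, this is the QFI for the amplitude of a weak field. Any other working point is reached by detuning the lasers so as to cancel its drift. With $\phi_0=\phi+\pi/2$ we have $x=0$ at every amplitude, and all lower bounds below hold for the phase $\phi$ after multiplication by $|\epsilon|^2$.

The readout is the quadrature $Y=i(a_N^\dag-a_N)$ of the last laser. It yields the information
\begin{equation}
F_Y=\frac{(\partial_x\av Y)^2}{\Delta^2Y}\le F_Q .
\end{equation}
To see why its response is large, rotate the last laser by a small angle while keeping the other bonds locked. Laser $j$ turns $v_j=m_j\cdots m_{N-1}$ times as much. Balancing the torques suggests $Dh\av{\sin\theta_N}\approx\omega\sum_jv_j$. This sum is the last of the lever arms defined by
\begin{equation}\label{lever}
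\ell_1=1,\qquad \ell_{j+1}=m_j\ell_j+1,
\end{equation}
namely $\ell_N=2^k(M+1)-1$. A large gear ratio costs no photons, because it only increases the number of turns of the first phases. It can be spoiled by phase slips, in which some $\psi_j$ jumps by $2\pi$. Their effect is controlled by
\begin{equation}\label{delta}
\delta=\frac{3|\ell|}{I_0(h)},\qquad |\ell|^2=\sum_j\ell_j^2,
\end{equation}
where $I_0$ is the modified Bessel function.

Let $F_0=4\eta/(\kappa D)$. In App.~\ref{appQFI} we prove that, for every $N$ and whenever $\delta<1$,
\begin{align}
F_Y&\ge F_0\,\frac{(1-\delta)^2}{1+h/4n_0}\,\frac{\ell_N^2}{h},\label{lower}\\
F_Q&\le F_0\,(1+\delta)^2\sum_j\frac{\ell_j^2}{\lambda(K_j)}+\frac N{\kappa^2}.\label{upper}
\end{align}
Here $\lambda(K)$ is the spectral gap of $-\partial_\psi^2+K\sin\psi\,\partial_\psi$ on the circle, which satisfies $\lambda(K)/K\to1$ for large $K$.

Suppose now that
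\begin{equation}\label{cond}
k\ge1,\qquad 4^k\ge M,\qquad h\ge k+2\ln N.
\end{equation}
Then $\delta\to0$ as $N\to\infty$, and the sum in Eq.~\eqref{upper} is at most a constant times its last term. For $h=K$ the two bounds give
\begin{equation}\label{main}
F_Y\asymp F_Q\asymp\frac{M^2\,4^k}{\kappa J},
\end{equation}
where $\asymp$ means equality up to factors bounded independently of $N$. The factor $M^2$ is the Heisenberg scaling of the lasers that turn together, and every divider multiplies it by four. A uniform chain of dividers ($M=1$) achieves
\begin{equation}\label{exp}
F_Q\asymp 4^N/(\kappa J)\quad\text{with}\quad n_0=O(N).
\end{equation}
With this order of photon number, the chain of Ref.~\cite{FDP} gives $n_0N^2\sim N^3$. If instead we take $k=\lceil p\log_2N\rceil$ for any $p\ge1/2$, then
\begin{equation}\label{power}
F_Q\asymp N^{2+2p}/(\kappa J)\quad\text{with}\quad n_0=O(\log N).
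\end{equation}
So few photons suffice because the chain only has to avoid phase slips. It does not need a correlation length larger than $N$.

Scalings beyond $N^2$ have to be paid for in time \cite{Rams,Gorecki}. For our problem the price is easy to state. Driving the antennas for a time $T$ is equivalent to sending a coherent pulse of amplitude $\epsilon\sqrt{T/2\kappa}$ into each loss channel. Everything else is independent of $\epsilon$. Any scheme, including those that use entanglement or error correction, therefore obeys
\begin{equation}\label{ultimate}
F_Q(T)\le F_{\max}(T)=2NT/\kappa,
\end{equation}
which is a case of the general bound of Ref.~\cite{Demkowicz}.

The chain can saturate this limit. In addition to \eqref{cond}, assume that
\begin{equation}\label{cond2}
k/N\to0,\qquad h/K\to0,
\end{equation}
so that most lasers turn together and the reference lock is the softest bond. An example is $k\approx N/\ln N$, $h=k+2\ln N$ and $K=N$. Let $\tau$ be the relaxation time of Eq.~\eqref{FP} at $x=0$, that is, the inverse of its spectral gap. In App.~\ref{appTime} we show that
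\begin{equation}\label{sharp}
F_Y\simeq F_Q\simeq\frac{4\eta N\tau}{\kappa},\qquad \tau\simeq\frac{4^kN}{J_N},
\end{equation}
where $\simeq$ means that the ratio tends to one. In this regime the quadrature of a single laser is an asymptotically optimal observable for the whole lattice.

Now switch the field on at time zero and measure $Y$ at time $T=\xi\tau$, with $\xi>0$ fixed. The information $F(T)$ obtained in this way satisfies
\begin{equation}\label{fraction}
\frac{F(T)}{F_{\max}(T)}\to\frac{2\eta}{\xi}\times
\begin{cases}(1-e^{-\xi})^2,&\text{(a)}\\ \tanh(\xi/2).&\text{(b)}\end{cases}
\end{equation}
In case (a) the chain starts in its zero-field steady state. No preparation is needed, and the ratio exceeds $0.81\eta$ at $\xi=5/4$. In case (b) it starts in a product of coherent states whose phases are drawn from $P_0$ and recorded. The ratio is then arbitrarily close to one for small $\xi$ and $\eta$ near one. Although each laser on its own dephases in a time $1/D=O(n_0)$, the chain integrates the signal at the quantum limit for a time of order $4^kN/J_N$.

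\section{2D \& 3D systems}
The chain can be laid out as a snake in a plane, so Eqs.~\eqref{exp} and \eqref{power} hold in 2D as well. In 3D the growth of $n_0$ can be avoided altogether. We replace each laser by a block of lasers, whose long-range order protects it against phase slips.

Let $L$ be the square of an even integer and let $k=\lfloor L/10\rfloor$. Consider a row of $2k$ cubic blocks of side $L$, so that $N=2kL^3$. Every site has its own antenna. Within a block, nearest neighbors are joined by $1{:}1$ bonds of stiffness $K$, with periodic boundary conditions. Folding each periodic direction once places all these bonds within two lattice spacings. It also puts the planes $0$ and $L/2$ of the third coordinate on opposite faces.

On each of these two faces we select $L$ sites, called ports, on a square grid of spacing $\sqrt L$. Facing ports $i$ and $j$ of blocks $r$ and $r+1$ are joined by a bond $-\cos(\theta_i-m_r\theta_j)$ of unit stiffness, with $m_r=1$ for $r<k$ and $m_r=2$ otherwise. The outer ports of the last block form a set $S$ and are locked to the reference with $h=1$. The phases obey Eq.~\eqref{FP} with $U$ equal to the sum of all these bonds. We measure
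\begin{equation}\label{Y}
Y=\sum_{j\in S}i(a_j^\dag-a_j).
\end{equation}

In App.~\ref{app3D} we prove that there is an absolute constant $K_0$ such that, for every fixed $K\ge K_0$ and all sufficiently large $L$,
\begin{equation}\label{3D}
F_Q\ge F_Y\ge F_0\,\frac{N^24^k}{32L}\ge F_0\,N^2\exp\big(N^{1/4}/5\big).
\end{equation}
The photon number per site, the noise and the strengths of all couplings are now independent of $N$. These are the conditions under which Ref.~\cite{FDP} obtains $N^2$.

\section{Conclusions}
Classical correlations and short-range couplings do not restrict a steady-state sensor to Heisenberg scaling. The quadratic bound comes from a signal that only tilts a bounded potential. Once the signal can drive the phases around their circles, a noisy lattice can store its integral over an exponentially large range. The remaining limit is Eq.~\eqref{ultimate}, and the lattice approaches it.

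The $2{:}1$ coupling \eqref{jump} is a two-photon exchange of the kind engineered in superconducting circuits by four-wave mixing \cite{Leghtas}. A pump supplies the frequency mismatch there, so the actual laser frequencies need not be halved at every step. A static detuning of the lasers cannot be distinguished from the signal and must be calibrated to the target precision.

Two questions remain open. We have not found a comparable result in 2D at fixed $n_0$. Nor have we bounded the corrections to the semi-classical reduction of Eq.~\eqref{master}. The scaling does not depend on that approximation, however. Appendix~\ref{appRotor} gives a local master equation with separable steady states for which Eq.~\eqref{FP} holds exactly.

\appendix

\section{Fokker-Planck equation}\label{appFP}
Each antenna is driven by $\epsilon$ and damped at the total rate $2\kappa$, and its reduced dynamics does not involve the lasers. It therefore relaxes to $|\gamma\rangle$ and factorizes from them. On this state $O\rho+\rho O^\dag=-x\rho/\sqrt\kappa$, so $\mathcal C_j$ acts on the laser as
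\begin{equation}
i\omega[a_j^\dag a_j,\rho]-D_a[a_j^\dag a_j,[a_j^\dag a_j,\rho]],
\end{equation}
with $\omega=2x\sqrt{D_a/\kappa}$. In the $P$ representation this is exactly $-\omega\partial_jP+D_a\partial_j^2P$. The laser contributes the diffusion $2A\,\partial_{\alpha_j}\partial_{\alpha_j^*}P$ and a radial drift that fixes $|\alpha_j|^2=n_0$ \cite{FDP,FP}. The angular part of this diffusion is $(A/2n_0)\partial_j^2P$.

For the couplings we use $a|\alpha\rangle\langle\alpha|=\alpha|\alpha\rangle\langle\alpha|$ and $a^\dag|\alpha\rangle\langle\alpha|=(\alpha^*+\partial_\alpha)|\alpha\rangle\langle\alpha|$. The terms of $\mathcal L_{\{O_j,J_j\}}$ with one derivative give the drift
\begin{equation}
\dot\alpha_i=-J_j\,\partial|O_j(\alpha)|^2/\partial\alpha_i^*.
\end{equation}
For $m_j=2$ there is also a second-derivative term with coefficient $J_jO_j(\alpha)/\sqrt{n_0}$. Its modulus is at most $2J$, and we neglect it in comparison with $A$. At fixed amplitudes $|O_j|^2=2n_0(1-\cos\psi_j)$, so the angular drift is $\dot\theta_i=J_j\partial_i\cos\psi_j$. Adding all contributions gives Eq.~\eqref{FP}.

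\section{Linear response \& quantum Fisher information}\label{appQFI}
We first derive a bound that holds for both lattices. For functions of the phases, $\av{\cdot}$ is the average over $P_0\propto e^{-U}$, and $\|\cdot\|$ is the corresponding $L^2$ norm, also used for vector fields. Let $\Pi$ be the orthogonal projection of vector fields onto the closure of the gradients of periodic functions. We write $\one=(1,\dots,1)$.

The steady state depends analytically on $\omega$. Define the score $s=\partial_\omega\ln P|_{\omega=0}$, which has $\av s=0$. Multiply the stationary form of Eq.~\eqref{FP} by a smooth periodic function $f$, integrate by parts and differentiate in $\omega$. The result is $D\av{\nabla s\cdot\nabla f}=\av{\one\cdot\nabla f}$ for all $f$, that is,
\begin{equation}\label{score}
D\nabla s=\Pi\one .
\end{equation}

In both lattices there is a constant vector $v$, equal to one on the measured set $S$, along which only the reference lock varies. For the chain, $S=\{N\}$. Put
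\begin{equation}
Z=v\cdot\nabla U=h\sum_{j\in S}\sin\theta_j .
\end{equation}
Integration by parts gives $\av{Zf}=\av{v\cdot\nabla f}$. Choosing $f=1$, $Z$ and $s$ in turn,
\begin{equation}\label{Z}
\av Z=0,\quad\av{Z^2}\le h|S|,\quad\av{Zs}=\av{v\cdot\Pi\one}/D .
\end{equation}
In a coherent state, $Y$ has mean $2\sqrt{n_0}Z/h$ and variance $|S|$. Therefore $\partial_\omega\av Y=2\sqrt{n_0}\av{Zs}/h$ and $\Delta^2Y\le|S|(1+4n_0/h)$. Since $(\partial_x\omega)^2=F_0D^2$, we find
\begin{equation}\label{general}
F_Y\ge F_0\,\frac{\av{v\cdot\Pi\one}^2}{|S|\,h\,(1+h/4n_0)} .
\end{equation}
In the other direction, the lasers are obtained from $P$ by a preparation that does not depend on $x$, and each antenna has QFI $4|\partial_x\gamma|^2=1/\kappa^2$. Additivity and monotonicity of the QFI give
\begin{equation}\label{mono}
F_Q\le F_0D^2\|s\|^2+N/\kappa^2 .
\end{equation}

We now specialize to the chain. Write $\psi=B\theta$, where $B_{jj}=1$, $B_{j,j+1}=-m_j$ and all other entries vanish. This integer matrix has determinant one and norm at most $3$. The $\psi_j$ are thus coordinates on the torus. Under $P_0$ they are independent, with densities $e^{K_j\cos\psi}/2\pi I_0(K_j)$.

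Let $u^{(j)}$ be the $j$th column of $B^{-1}$, so that $\partial/\partial\psi_j=u^{(j)}\cdot\nabla$ and $u^{(N)}=v$. Its entries are $m_i\cdots m_{j-1}$ for $i\le j$ and zero otherwise. Equation \eqref{lever} says that $B^T\ell=\one$. Since the entries of $u^{(j)}$ are nonnegative,
\begin{equation}\label{u}
u^{(j)}\cdot\one=\ell_j,\qquad|u^{(j)}|\le\ell_j .
\end{equation}

The main step is to show that $\one$ is almost a gradient. Define $\chi_j$ by
\begin{equation}
\chi_j'(\psi)=1-e^{-K_j\cos\psi}/I_0(K_j).
\end{equation}
The right-hand side integrates to zero, so $\chi_j$ is periodic. This is the standard corrector for diffusion in a periodic potential \cite{Lifson}, and direct integration gives $\av{(1-\chi_j')^2}=I_0(K_j)^{-2}$. For $\Phi=\sum_j\ell_j\chi_j(\psi_j)$, the field $\one-\nabla\Phi$ is $B^T$ applied to the vector with entries $\ell_j(1-\chi_j')$. Hence
\begin{equation}\label{almost}
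\|\one-\Pi\one\|\le\|\one-\nabla\Phi\|\le3|\ell|/I_0(h)=\delta .
\end{equation}
Equations \eqref{u} and \eqref{almost} imply
\begin{equation}\label{response}
\|u^{(j)}\cdot\Pi\one-\ell_j\|\le\delta\,\ell_j .
\end{equation}
For $j=N$ this gives $\av{v\cdot\Pi\one}\ge(1-\delta)\ell_N$. Inserting this in Eq.~\eqref{general} proves Eq.~\eqref{lower}.

For the upper bound we use the Poincar\'e inequality for a product measure,
\begin{equation}\label{poincare}
\av{f^2}-\av f^2\le\sum_j\frac{\|u^{(j)}\cdot\nabla f\|^2}{\lambda(K_j)} .
\end{equation}
Taking $f=s$ and using Eqs.~\eqref{score} and \eqref{response},
\begin{equation}\label{snorm}
D^2\|s\|^2\le(1+\delta)^2\sum_j\ell_j^2/\lambda(K_j).
\end{equation}
Together with Eq.~\eqref{mono}, this proves Eq.~\eqref{upper}.

The operator that defines $\lambda(K)$ is unitarily equivalent to $-\partial_\psi^2+\frac{K^2}4\sin^2\psi-\frac K2\cos\psi$. By the semiclassical limit theorem \cite{Simon}, its low eigenvalues divided by $K$ converge to those of the harmonic approximations at the two wells. These are $0,1,2,\dots$ at $\psi=0$ and $1,2,\dots$ at $\psi=\pi$. Thus $\lambda(K)/K\to1$.

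Finally, assume \eqref{cond}. We have $\ell_j=j$ for $j\le M$, $\ell_{j+1}\ge2\ell_j$ for $j\ge M$, and $\ell_N\ge2^kM$. It follows that
\begin{equation}\label{sum}
\sum_{j<N}\ell_j^2\le M^3+\tfrac13\ell_N^2\le\tfrac43\ell_N^2 .
\end{equation}
Since $I_0(h)\asymp e^h/\sqrt h$, we get $\delta=O(N2^k\sqrt h\,e^{-h})\to0$. For $h=K$, both $F_0/h=4\eta/\kappa J$ and $h/n_0$ are independent of $N$, and Eq.~\eqref{main} follows.

\section{Relaxation time}\label{appTime}
We assume \eqref{cond} and \eqref{cond2}, so that $M\simeq N$, $k\to\infty$ and $h/n_0\to0$. The generator $\mathcal G=D(\nabla^2-\nabla U\cdot\nabla)$ is self-adjoint in $L^2(P_0)$, and $-\av{f\mathcal Gf}=D\|\nabla f\|^2$.

Let $q_j=|u^{(j)}|^2$. Equation \eqref{poincare} gives $D\tau\le\sum_jq_j/\lambda(K_j)$. From $q_1=1$ and $q_{j+1}=m_j^2q_j+1$ we obtain $q_N\ge4^kM$ and $\sum_{j<N}q_j\le M^2+q_N/3\le4q_N/3$. No entry of $v$ exceeds $2^k$, so $q_N\le2^k\ell_N\le\ell_N^2/M$. Therefore
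\begin{equation}\label{tau}
D\tau\le(1+o(1))\,\ell_N^2/(Nh).
\end{equation}

Put $z=Z/\sqrt h$. We have $\|z\|\le1$ and $\av{zs}\ge(1-\delta)\ell_N/(D\sqrt h)$. Equations \eqref{snorm} and \eqref{sum} bound $\|s\|$ from above by the same quantity, up to a factor $1+o(1)$. With $\hat s=s/\|s\|$, it follows that
\begin{equation}\label{parallel}
\|s\|^2\simeq\frac{\ell_N^2}{D^2h},\qquad\|z-\hat s\|\to0 .
\end{equation}
Equations \eqref{tau} and \eqref{parallel}, the definition of $\tau$, and Eq.~\eqref{score} now give
\begin{equation}\label{squeeze}
(1-o(1))\frac{N\tau}D\le\|s\|^2\le\tau D\|\nabla s\|^2\le\frac{N\tau}D .
\end{equation}
Thus $\tau\simeq\ell_N^2/(NDh)\simeq4^kN/J_N$, and in particular $\kappa\tau\to\infty$. Combining this with Eqs.~\eqref{lower} and \eqref{mono} proves Eq.~\eqref{sharp}.

Equation \eqref{squeeze} also shows that $s$ is almost an eigenfunction. The spectral measure of $-\tau\mathcal G$ in the vector $\hat s$ is supported on $[1,\infty)$. Its mean $\tau D\|\nabla s\|^2/\|s\|^2$ tends to one, so the measure concentrates at one.

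When the field is switched on, $\omega$ is multiplied by $1-e^{-2\kappa t}$ while the antennas fill. The score at time $t$ obeys
\begin{equation}
\dot s_t=\mathcal G\big[s_t-(1-e^{-2\kappa t})s\big],\qquad s_0=0 .
\end{equation}
On the eigenspace of $-\mathcal G$ with eigenvalue $\mu$, the solution at time $T$ is $s$ multiplied by
\begin{equation}
\int_0^T\mu e^{-\mu t}\big(1-e^{-2\kappa(T-t)}\big)dt .
\end{equation}
This factor lies in $[0,1]$ and tends to $1-e^{-\xi}$ when $\mu\tau\to1$. Hence $s_T=(1-e^{-\xi})s+o(\|s\|)$. The response of $Y$ is its steady-state value times $1-e^{-\xi}+o(1)$, while its variance at $x=0$ is stationary. This gives case (a) of Eq.~\eqref{fraction}.

In case (b) we subtract $2\sqrt{n_0}e^{-\xi}\sin\theta_N(0)$ from the outcome, which does not change the response. By Eq.~\eqref{parallel} and the spectral concentration, $\av{z\,e^{T\mathcal G}z}\to e^{-\xi}$. The variance therefore becomes $1+(4n_0/h)(1-e^{-2\xi}+o(1))$. The identity $(1-e^{-\xi})^2/(1-e^{-2\xi})=\tanh(\xi/2)$ completes the proof.

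The large QFI is not confined to the point $x=0$. Expand the steady state as $P=P_0\sum_n\omega^ns^{(n)}$. The argument leading to Eq.~\eqref{score} gives $D\nabla s^{(n+1)}=\Pi(s^{(n)}\one)$, and so $\|s^{(n+1)}\|\le\sqrt{N\tau/D}\,\|s^{(n)}\|$. By Eq.~\eqref{squeeze}, the linear term dominates the higher ones whenever $|x|$ is a small fixed fraction of $F_Q^{-1/2}$.

\section{Correlations in the 3D lattice}\label{app3D}
Here $C$ denotes absolute constants. For a block $\Lambda_r$ and a subset $E\subseteq\Lambda_r$, define
\begin{align}
\mu_r&=|\mu_r|e^{i\hat\theta_r}=L^{-3}\sum_{j\in\Lambda_r}e^{i\theta_j},\\
Q_E&=|E|^{-1}\sum_{j\in E}|e^{i\theta_j}-\mu_r|^2 .
\end{align}
Note that $Q_{\Lambda_r}=1-|\mu_r|^2$. Let $\hat\psi_r=\hat\theta_r-m_r\hat\theta_{r+1}$, taken in $(-\pi,\pi]$, with $\hat\theta_{2k+1}\equiv0$.

We call a configuration \textit{ordered} if $Q_E\le1/100$ whenever $E$ is a block or one of its two sets of ports. We call it \textit{good} if, in addition, all $|\hat\psi_r|\le\pi/2$. We first prove that for $K\ge K_0$
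\begin{equation}\label{bad}
P_0(\text{not good})\le18k\,e^{-L/5}.
\end{equation}

\textit{Order within a block.} An isolated block is an XY model on an even torus. Let $G$ be the inverse of minus the lattice Laplacian on functions of zero mean, extended by zero on constants. Identify $\sigma_j=e^{i\theta_j}$ with a vector in $\mathbb R^2$. Gaussian domination \cite{FSS} states that, for all $f_j\in\mathbb R^2$,
\begin{equation}\label{GD}
\Big\langle e^{\sum_jf_j\cdot(\sigma_j-\mu_r)}\Big\rangle_{\rm iso}\le e^{\frac1{2K}\sum_{i,j}G_{ij}f_i\cdot f_j}.
\end{equation}
In three dimensions $|G_{ij}|\le C/(1+|i-j|)$. This standard estimate follows by integrating the heat kernel, using its Gaussian bound up to time $L^2$ and the spectral gap afterwards.

The absolute row sums of the restriction $G_E$ are therefore at most $CL^2$ for a block and at most $C$ for a set of ports. In both cases there is a constant $C_1$ with
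\begin{equation}
\|G_E\|\le C_1|E|/L,\qquad{\rm tr}\,G_E\le C_1|E| .
\end{equation}
In Eq.~\eqref{GD}, let the components of $f_j$ for $j\in E$ be independent centered Gaussian variables of variance $2t$, with $t=KL/(4C_1|E|)$. Let $f_j=0$ elsewhere. Then $2t\|G_E\|/K\le1/2$. Averaging over $f$ and using $-\ln(1-y)\le2y$ on $[0,1/2]$ gives
\begin{equation}
\big\langle e^{KLQ_E/4C_1}\big\rangle_{\rm iso}\le\det(1-2tG_E/K)^{-1}\le e^L .
\end{equation}

In the full lattice a block touches at most $2L$ further bonds, all of unit stiffness. Conditioned on the other blocks, its density is thus at most $e^{4L}$ times that of the isolated block. Markov's inequality yields
\begin{equation}\label{order}
P_0(Q_E>1/100)\le e^{5L-KL/400C_1}\le e^{-L}
\end{equation}
for $K\ge K_0=2400C_1$.

\textit{Locking between blocks.} Let $W_r=\sum e^{i(\theta_i-m_r\theta_j)}$, summed over the $L$ bonds that join block $r$ to the next block or to the reference. These bonds contribute $-{\rm Re}\,W_r$ to $U$. Rotate every block $r'\le r$ by the angle $t\,m_{r'}\cdots m_{r-1}$. This preserves the uniform measure, all $Q_E$ and all other terms of $U$, and it multiplies $W_r$ by $e^{it}$. On each orbit of these rotations, $\arg W_r$ therefore has a density proportional to $\exp(|W_r|\cos\arg W_r)$.

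In an ordered configuration, the mean of $|e^{i\theta_j}-e^{i\hat\theta_r}|$ over a set $E$ of ports is at most $\sqrt{Q_E}+1-|\mu_r|\le0.11$. Since $m_r\le2$, this gives $|W_r/L-e^{i\hat\psi_r}|\le1/3$. Consequently $|W_r|\ge2L/3$, and $\arg W_r$ differs from $\hat\psi_r$ by less than $\pi/6$. The event $|\hat\psi_r|>\pi/2$ then requires $|\arg W_r|>\pi/3$. On an ordered orbit, the probability of this is at most
\begin{equation}\label{lock}
\frac{2\pi e^{|W_r|/2}}{(\pi/3)\,e^{\sqrt3|W_r|/2}}\le6e^{-L/5},
\end{equation}
where the normalization was bounded by the arc $|\arg W_r|\le\pi/6$. Summing Eq.~\eqref{order} over $6k$ sets and Eq.~\eqref{lock} over $2k$ links proves Eq.~\eqref{bad}.

\textit{Response.} The vector $v$ takes the value $v_r=m_r\cdots m_{2k-1}$ on block $r$, which equals $2^k$ for $r\le k$. Hence
\begin{equation}\label{vnorm}
v\cdot\one\ge kL^32^k,\qquad L^34^k\le|v|^2\le(k+\tfrac13)L^34^k .
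\end{equation}
We show that $v$ is close to a gradient. Define $w_1=v_1$ and $w_{r+1}=m_rw_r+v_{r+1}$. Then $w_r\le2k\,4^k$, and locally $\sum_rw_r\hat\psi_r=\sum_rv_r\hat\theta_r+{\rm const}$. Set
\begin{equation}
\Phi=L^3\zeta\sum_rw_r\hat\psi_r,\qquad\zeta=\prod_r\zeta_1(|\mu_r|^2)\,\zeta_2(\hat\psi_r).
\end{equation}
Here $\zeta_1$ and $\zeta_2$ are fixed smooth cutoffs with values in $[0,1]$. The first equals one above $0.99$ and vanishes below $1/2$. The second equals one for $|\hat\psi|\le\pi/2$ and vanishes for $|\hat\psi|\ge3\pi/4$. The function $\Phi$ is smooth and periodic.

For $j\in\Lambda_r$ we have $L^3\partial_j\hat\theta_r=\cos(\theta_j-\hat\theta_r)/|\mu_r|$. The mean of this quantity over the block is one, and its mean square is at most $|\mu_r|^{-2}$. On good configurations $\zeta=1$ and $\nabla\zeta=0$, so
\begin{equation}
|\nabla\Phi-v|^2\le L^3\sum_rv_r^2\big(|\mu_r|^{-2}-1\big)\le|v|^2/99 .
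\end{equation}
On the support of $\zeta$, the gradients of $\hat\theta_r$ and $|\mu_r|^2$ have length at most $CL^{-3/2}$. Thus $|\nabla\Phi|\le Ck^32^k|v|$ everywhere. Using Eq.~\eqref{bad} and $4^k\le e^{0.14L}$,
\begin{equation}
\frac{\|v-\Pi v\|^2}{|v|^2}\le\frac1{99}+Ck^74^ke^{-L/5}\le\frac19
\end{equation}
for large $L$.

As $\Pi$ is self-adjoint, Eq.~\eqref{vnorm} gives, for $k\ge3$,
\begin{equation}
\av{v\cdot\Pi\one}\ge v\cdot\one-\tfrac13|v|\sqrt N\ge\tfrac12kL^32^k=\tfrac14N2^k .
\end{equation}
Inserting this in Eq.~\eqref{general}, with $|S|=L$, $h=1$ and $n_0\ge1$, gives $F_Y\ge F_0N^24^k/32L$. Finally, $L\ge(5N)^{1/4}$ and $4^k\ge\frac14e^{(\ln4)L/10}$. The last inequality of Eq.~\eqref{3D} follows because $5^{1/4}(\ln4)/10>0.207$.

\section{Exact master equation for rotors}\label{appRotor}
Replace each laser by a planar quantum rotor with angle $\theta_j$ and momentum $p_j=-i\partial_j$. Keep the antennas, with $a_j^\dag a_j$ replaced by $-p_j$. For each term $-K_b\cos(m\theta_j-m'\theta_l)$ of $U$ and each of its end points $j$, add two generators of the form \eqref{cascade}, with
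\begin{align}
O&=-g\cos m'\theta_l,&V&=\tfrac12\sqrt d\,\{\sin m\theta_j,p_j\},\nonumber\\
O&=g\sin m'\theta_l,&V&=\tfrac12\sqrt d\,\{\cos m\theta_j,p_j\}.
\end{align}
Here $d=(D-D_a)/14$ and $g=DK_bm/4\sqrt d$, and we put $\theta_l=0$ for a lock to the reference.

In the Heisenberg picture, such a generator maps a function $f(\theta)$ to $-[V,[V,f]]+4iO[V,f]$. Using $i[\frac12\{u,p_j\},f]=u\,\partial_jf$, the pair gives exactly
\begin{equation}
d\,\partial_j^2f-DK_bm\sin(m\theta_j-m'\theta_l)\,\partial_jf .
\end{equation}
A site has at most seven bonds, so these terms supply at most half of the diffusion $D-D_a$. We supply the remainder, $2\Gamma_j$, by two friction terms $\mathcal L_{\{e^{\pm i\theta_j}(\nu\mp p_j),\Gamma_j\}}$, of a type known for damped rotors \cite{Stickler}. Together they map $f$ to $2\Gamma_j\partial_j^2f$. The distribution of the angles therefore obeys Eq.~\eqref{FP} exactly.

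The friction terms map $p_j^2$ to $4\Gamma_j[\nu^2-(4\nu-1)p_j^2]$. For $K\ge1$, the remaining terms map $\sum_jp_j^2$ to a second-order operator whose expectation is at most $CD(K\sum_j\av{p_j^2}+NK^2)$, where $C$ depends only on $\eta$. Taking $\nu$ to be a large multiple of $K$ gives $\sum_j\av{p_j^2}=O(NK)$ at long times. States obeying this bound form a compact set, so the time-averaged state has a limit point, which is stationary.

Every term of the generator is either on-site or a local measurement with local feedback. A separable initial state thus stays separable, and so is this steady state. Measuring $\sum_{j\in S}\sin\theta_j$ in it gives Eq.~\eqref{general} without the vacuum-noise factor $1+h/4n_0$. The lower bounds in Eqs.~\eqref{lower}, \eqref{exp}, \eqref{power} and \eqref{3D} therefore hold for this master equation, with $K$ in the role of the photon number and with no semi-classical approximation.

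\end{document}
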